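# Chapter

Claude

*Autonomous unpublished manuscript*

# Provable Chaotic Cryptography: A Secure Generator based on Coupled Logistic Maps

## 1. Introduction

A chaotic Pseudo-Random Bit Generator (PRBG) iterates a ***chaotic map*** from a secret initial condition and reports which region of the phase space the orbit visits. Two questions arise at once. Are these bits unpredictable for every efficient attacker? And what remains of the chaos when each iterate is rounded to finitely many digits?

In (Pellicer-Lostao & López-Ruiz, 2012) a PRBG is built from two logistic maps, each one controlling the growth rate of the other. It spends about 100 iterations per bit. Its predictability is estimated from one-step transition frequencies, which give a deviation of about $6\times10^{-4}$. The authors observe that the field has no theoretical tools to establish the next-bit test. The relation between chaos and the standard security definitions is discussed again in (Everett, 2024), and (Bothwell & Petsche, 2026) ask for a security reduction for $p$-adic chaotic generators.

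This chapter gives such a reduction for coupled logistic maps. The coupling still acts on the growth rates, but now there are $n$ maps, the coupling is very weak, and $m$ of the maps are never read. Under the standard Learning With Errors (LWE) assumption, the following is proved:

- **Unpredictability:** the generator passes every polynomial-time test, even with all its control parameters public.
- **No discarded iterations:** each iteration gives $n-m$ bits. The fraction $m/n$ may tend to zero, whereas reading all $n$ maps is insecure.
- **No degradation:** over any polynomial time, the digital orbit avoids cycles and the maps that are read keep the Lyapunov exponent $\ln 2$, up to a finite-time correction.

To our knowledge, this is the first reduction from a standard assumption for the plain fixed-point iteration of a smooth chaotic map. The algorithm uses no modular arithmetic, auxiliary generator or post-processing.

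Section 2 presents the tools. Section 3 reviews earlier guarantees, builds the generator and proves its properties. Section 4 discusses the limits of the result.

## 2. Chaos, Round-off and Cryptography

This section recalls some properties of the logistic map, then states the LWE problem, and finally explains how round-off connects them.

### 2.1 Basic properties of the logistic map

Let us fix an integer $\ell\ge 6$ and the scales

$$\tau=2^{-\ell},\qquad \Delta=\tau^{6},\qquad \varepsilon=\tau^{8},\qquad h=\tau^{12}=2^{-L},\qquad L=12\ell. \tag{1}$$

The interval $[0,1)$ is divided into *cells* of length $h$. Rounding sends a point to the centre of its cell, $R(y)=h(\lfloor y/h\rfloor+1/2)$. These centres form the *grid*.

The logistic map is $f(x)=4x(1-x)$. Let $b=1$ if $x>1/2$ and $b=0$ otherwise, and let $z=|2x-1|$. Then

$$x=\frac{1-z}{2}+bz,\qquad f(x)=1-z^2. \tag{2}$$

Thus the symmetry of $f$ erases the *side bit* $b$ at each iteration.

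For $U$ uniform in $(0,1)$, the variable $Y=\sin^2(\pi U/2)$ has the *arcsine law*. This law is invariant because $f(Y)=\sin^2(\pi U)$. The side bit of $Y$ is fair and independent of $|2Y-1|$, which has density $\psi(z)=2/(\pi\sqrt{1-z^2})$.

We call $\mu$ the law of $R(Y)$. In the variable $z$, rounding selects the centre of an interval of length $2h$.

Let us also divide the range of $z$ into *blocks* of length $\Delta$. The density $\tilde\psi$ is obtained by averaging $\psi$ over each block and then conditioning on $[\tau,1-\tau^2)$, which is a union of blocks. Distances between laws always mean total variation distance.

**Lemma 1.** *(i) The probability that $Y$ lies within $\rho h$ of a multiple of $h$ is at most $2\rho+2\sqrt h$. (ii) The distance between $\psi$ and $\tilde\psi$ is at most $3\tau$.*

*Proof.* We use $\frac2\pi\arcsin t\le t$ and $\frac2\pi\arccos(1-t^2)\le t$ for $0\le t\le1$.

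(i) Each of the two extreme cells has mass at most $\sqrt h$. The arcsine density increases from $1/2$ towards both ends. So, in any other cell, the event has mass at most $2\rho$ times the mass of the next cell outwards. Adding these bounds gives the claim.

(ii) As $\psi$ is increasing, averaging changes the law by at most

$$1-\Delta\sum_{k=0}^{1/\Delta-1}\psi(k\Delta)\le\int_{1-\Delta}^1\psi\le\sqrt\Delta\le\tau .$$

Each of the two discarded intervals has mass at most $\tau$. ∎

### 2.2 Learning With Errors (LWE)

The *advantage* of a test between two laws is the absolute difference of its acceptance probabilities. A test is *efficient* if it is a family of classical circuits of polynomial size. A quantity is *negligible* if it decays faster than every inverse polynomial.

In the *binary LWE problem*, $A\in\mathbb Z_q^{n\times m}$ and $s\in\{0,1\}^m$ are uniform and independent. The errors $e_i$ are random integers with $|e_i|\le E$. A test receives $(A,u)$ and must distinguish

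$$u=As+e \pmod q \tag{3}$$

from a uniform vector independent of $A$. We write $\beta=(E+m)/q$.

Our assumption is the usual one, introduced in (Regev, 2009). Its relation to worst-case lattice problems is established there and in (Brakerski et al., 2013).

**LWE assumption.** *For every sufficiently large constant $\chi$, consider Eq. (3) with a uniform secret in $\mathbb Z_q^\kappa$, a prime $q\in[\kappa^\chi,2\kappa^\chi]$, independent discrete Gaussian errors of width $2\sqrt\kappa$, and polynomially many equations. Every efficient test has negligible advantage.*

The passage to binary secrets is a theorem of (Micciancio, 2018). Let $q$ be odd, let $m$ be polynomial in $\kappa$, and suppose that $m\ge(\kappa+1)\log_2q+\omega(\log m)$. If LWE with uniform secrets of dimension $\kappa$ and width $w=\omega(\sqrt{\log m})$ is hard, then so is LWE with binary secrets of dimension $m$, width $2w\sqrt{m+1}$ and polynomially many equations.

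Let us take $\kappa=\lfloor\sqrt m\rfloor$. The resulting width is $O(m^{3/4})$, so all errors are at most $E=m$ except with negligible probability. Since $\chi$ is arbitrary, the assumption implies:

**(H)** *For all polynomials $n(m)$ and $p(m)$, there is a binary LWE problem with polynomial $q$ and $\beta\le1/p(m)$ in which every efficient test has negligible advantage.*

### 2.3 Connection between round-off and LWE

A small change in the growth rate of a logistic map acts like a small displacement of its argument. When other maps cause this change, the displacement is almost linear in their side bits.

A displacement by a whole number of grid steps is hard to notice, because neighbouring grid points are almost equally probable. Only the fractional part matters. Thus the grid performs a modular reduction that the algorithm never computes. Table 1 summarizes this idea, which is made rigorous in Section 3.2.

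| Digital chaos | LWE problem |
|---|---|
| Side bits erased by the symmetry | Secret $s$ |
| Coupling coefficients, rescaled | Matrix $A$ |
| Periodicity of the grid | Modular reduction |
| Position lost inside a cell | Room for the error $e$ |

Table 1. Correspondence used in the security proof.

## 3. Chaos based Generators with Provable Security

This section first compares the known guarantees. It then presents two results, the security of the generator and the need to leave some maps unread.

### 3.1 Review of guarantees for chaotic generators

Table 2 lists the closest earlier works.

| Work | System | Guarantee |
|---|---|---|
| (Kohda & Tsuneda, 1997) | Real symmetric maps | Independent bits, from a random initial condition of infinite precision |
| (Lozi, 2007) | Very weakly coupled maps | Numerical evidence of long periods and good distribution |
| (Bahi et al., 2011) | Boolean chaotic iterations | Secure if fed by a secure generator |
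| (Pellicer-Lostao & López-Ruiz, 2012) | Two coupled logistic maps | Statistical batteries and measured bias |
| (Wang et al., 2023) | Coupled map lattice | Exponentially small bit bias, assuming that the orbit already follows a pseudo-random distribution |
| This chapter | Weakly coupled logistic maps | All efficient tests, in finite precision, under LWE |

Table 2. Guarantees for chaos based generators.

Provably secure iterations are known outside real dynamics, for example modular squaring (Blum et al., 1986) and specially designed cellular automata (Applebaum et al., 2010). These results do not concern the rounded orbits of a smooth map.

Several ingredients below are borrowed. The form of the coupling and the decision by sub-spaces follow (Pellicer-Lostao & López-Ruiz, 2012). Very weak coupling as a remedy for degradation is due to Lozi. Rounding as a substitute for the LWE error is the idea of (Banerjee et al., 2012). The passage from one step to many is the hybrid argument of (Yao, 1982; Blum & Micali, 1984), in the forward-secure form of (Bellare & Yee, 2003). The new step is to embed LWE in the logistic iteration itself, in Lemmas 2 and 3.

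### 3.2 First result: Building a secure PRBG from coupled logistic maps

Let $1\le m<n$ and $K=m+1$, with $K\tau\le1/20$. The state $X=(x_1,\dots,x_n)$ consists of $n$ grid points. One iteration $X\mapsto\Phi(X)$ is

$$\eta_i=c_{i0}+\sum_{j=1}^m c_{ij}x_j,\qquad y_i=4(1-\eta_i)\,x_i(1-x_i),\qquad \Phi(X)_i=R(y_i). \tag{4}$$

The number $y_i\in(0,1)$ is computed exactly and rounded once. The control parameters $C=(c_{ij})$ are chosen independently and uniformly among the multiples of $\tau h$ in $[0,\varepsilon)$. They are **fixed and public**.

The first $m$ maps are called ***silent***. The output at time $t$ consists of the side bits of the others:

$$O(t)=\big(b_{m+1}(t),\dots,b_n(t)\big),\qquad X(t+1)=\Phi(X(t)). \tag{5}$$

a) Construction of the key

The key consists of $n$ uniform binary fractions $\alpha_i$ of $2L$ digits. To obtain $x_i(0)$, one computes a number in $[0,1)$ within $h^2$ of $\sin^2(\pi\alpha_i/2)$ and applies $R$.

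If $\alpha_i$ is completed with random digits to a uniform $U$, this number is within $3h^2$ of $\sin^2(\pi U/2)$. By Lemma 1, their roundings differ with probability at most $6h+2\sqrt h\le\tau$. So the law of $X(0)$ is within $n\tau$ of $\mu^n$.

b) Predictability

Let $B$ be a uniform string of $T(n-m)$ bits and let $X^*$ have law $\mu^n$, with $C$, $B$ and $X^*$ independent.

**Theorem 1.** *Suppose that a test has advantage $\delta$ between*

$$\big(C,O(0),\dots,O(T-1),X(T)\big)\quad\text{and}\quad(C,B,X^*). \tag{6}$$

*Then, for every $q$ and every error law bounded by $E$, there is a test for binary LWE whose advantage $\delta'$ satisfies*

$$\delta\le T\,\big(\delta'+21\,nK\tau+10\,n\beta\big). \tag{7}$$

*It runs the first test once, with additional time polynomial in $n$, $T$, $\ell$ and $\log q$.*

This theorem needs no assumption. Its proof begins by turning the coupling into a displacement.

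**Lemma 2.** *Let $X$ be a state with all $z_j\in[\tau,1-\tau^2)$, and let $Z_j$ be the left end of the block containing $z_j$. Let $c_{ij}$ be the truncation of a real number $\hat c_{ij}\in[0,\varepsilon)$ to a multiple of $\tau h$. Define*

$$\gamma_i=\frac{1-Z_i^2}{2Z_i},\qquad \tilde\eta_i=\hat c_{i0}+\sum_{j=1}^m\hat c_{ij}\Big(\frac{1-Z_j}{2}+b_jZ_j\Big),\qquad \sigma_i=\gamma_i\tilde\eta_i. \tag{8}$$

*Then $0\le\sigma_i\le K\tau\Delta/2$ and $\big|y_i-\big(1-(z_i+\sigma_i)^2\big)\big|\le4K\tau h$.*

*Proof.* The first claim follows from $\gamma_i\le1/(2\tau)$ and $\tilde\eta_i\le K\varepsilon$. For the second we drop the index $i$. Since $y=(1-\eta)(1-z^2)$, expansion gives

$$y-\big(1-(z+\sigma)^2\big)=\sigma^2+\tilde\eta\,(z-Z)\Big(\frac1Z+z\Big)+(\tilde\eta-\eta)(1-z^2).$$

The first term is at most $K^2\tau^2h/4\le K\tau h/4$. The second is at most $2K\varepsilon\Delta/\tau=2K\tau h$. The third has absolute value at most $K\tau h+K\varepsilon\Delta/2\le\frac32K\tau h$. ∎

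The next lemma treats a single iteration. Let $X$ have law $\mu^n$, independently of $C$. We call *real* the triple $(C,(b_{m+1},\dots,b_n),\Phi(X))$. We call *ideal* the triple formed by $C$, independent fair bits and an independent $X^*$.

**Lemma 3.** *There is a polynomial-time simulator that transforms $(A,u)$ into a triple. Its distance to the real triple under Eq. (3), plus its distance to the ideal triple for uniform $u$, is at most $20nK\tau+10n\beta$.*

*Proof.* We first allow exact real arithmetic. All random choices of the simulator are independent unless stated otherwise.

**Step 1: the simulator.** With $\xi_{ij}$, $\xi_i$ and $a_{i0}$ uniform in $[0,1)$, put

$$a_{ij}=\frac{A_{ij}+\xi_{ij}}q\quad(1\le j\le m),\qquad v_i=\frac{u_i+\xi_i}q .$$

The $a_{ij}$ are independent and uniform in $[0,1)$. If $u$ is uniform, the $v_i$ are uniform and independent of them. Under Eq. (3),

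$$v_i\equiv\sum_{j=1}^m a_{ij}s_j+e_i'\pmod 1,\qquad|e_i'|\le\beta. \tag{9}$$

Draw $n$ blocks according to $\tilde\psi$, with left ends $Z_1,\dots,Z_n$. Put $Z_0=1$ and take $\gamma_i$ as in Eq. (8). For $0\le j\le m$ define

$$r_{ij}=\frac{\gamma_iZ_j}{2h},\qquad M_{ij}=\lfloor\varepsilon r_{ij}\rfloor,\qquad\hat c_{ij}=\frac{p_{ij}+a_{ij}}{r_{ij}}, \tag{10}$$

where $p_{ij}$ is uniform in $\{0,\dots,M_{ij}-1\}$. Let $C$ be the truncation of $\hat C=(\hat c_{ij})$ to multiples of $\tau h$.

Put $N=\Delta/(2h)$ and draw $k_i$ uniformly in $\{0,\dots,N-1\}$. With braces denoting the fractional part, define

$$d_i=\frac{\gamma_i}{4h}\sum_{j=1}^m\hat c_{ij}(1-Z_j),\qquad\varphi_i=\Big\{\frac12+a_{i0}+d_i+v_i\Big\},\qquad W_i=Z_i+2h(k_i+\varphi_i). \tag{11}$$

The simulator returns $C$, fair bits $b_{m+1},\dots,b_n$, and the state with coordinates $R(1-W_i^2)$.

**Step 2: the law of the parameters.** Given $Z=(Z_j)$, the $\hat c_{ij}$ are independent and uniform in $[0,M_{ij}/r_{ij})$. Since $\gamma_i\ge1-Z_i\ge\tau^2$ and $Z_j\ge\tau$, we have $\varepsilon r_{ij}\ge1/(2\tau)$. So each conditional law is within $2\tau$ of the uniform law in $[0,\varepsilon)$.

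Together with Lemma 1(ii), this shows that replacing $\hat C$ by a uniform matrix independent of $Z$, and then $\tilde\psi$ by $\psi$, costs a distance of at most

$$\theta=n(2K+3)\tau .$$

**Step 3: uniform input.** Here the $\varphi_i$ are uniform and independent of each other and of $(Z,\hat C,b,k)$. Hence, given $(Z,\hat C,b)$, the $W_i$ are independent and uniform in their blocks. After the replacements of Step 2, the numbers $1-W_i^2$ are independent arcsine variables, independent of $(C,b)$. The output is therefore within $\theta$ of the ideal triple.

**Step 4: LWE input.** For the analysis only, we construct a state $X$ whose image is the simulated state. Put $b_j=s_j$ for $j\le m$, define $\sigma_i$ by Eq. (8), and write

$$\frac12+\frac{\sigma_i}{2h}=J_i+\varphi_i^\circ,\qquad J_i\in\mathbb Z,\quad\varphi_i^\circ\in[0,1).$$

By Eq. (10), $\sigma_i/(2h)=p_{i0}+a_{i0}+d_i+\sum_{j=1}^m(p_{ij}+a_{ij})s_j$. Since the $p_{ij}$ and $s_j$ are integers,

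$$\varphi_i^\circ=\Big\{\frac12+a_{i0}+d_i+\sum_{j=1}^m a_{ij}s_j\Big\},\qquad\varphi_i=\{\varphi_i^\circ+e_i'\}. \tag{12}$$

Let $k_i^\circ=(k_i-J_i)\bmod N$ and $z_i=Z_i+2h(k_i^\circ+1/2)$. Through Eq. (2), these values and the bits $b_i$ define a grid state $X$.

The $J_i$ depend only on $(Z,\hat C,s)$, so $k^\circ$ is uniform and independent of $(Z,\hat C,b)$. Moreover $b$ is uniform and independent of $(Z,\hat C)$, because $s$ is independent of $A$. By Step 2, the pair $(C,X)$ is within $\theta$ of the pair that defines the real triple.

It remains to compare $\Phi(X)$ with the simulated state. Put $V_i=Z_i+2h(k_i+\varphi_i^\circ)$. The term $a_{i0}$ makes $\varphi_i^\circ$ uniform and independent of $(Z_i,k_i)$, so $V_i$ has density $\tilde\psi$. For each $i$ we exclude three events:

- **The displacement leaves the block**, that is, $k_i<J_i$. By Lemma 2 the probability is at most $(h+K\tau\Delta/2)/\Delta\le K\tau$. Outside this event $V_i=z_i+\sigma_i$, and so $|y_i-(1-V_i^2)|\le4K\tau h$.
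- **The phase $\varphi_i^\circ$ is within $\beta$ of an integer.** The probability is at most $2\beta$. Outside this event Eq. (12) gives $|W_i-V_i|\le2\beta h$, and so $|W_i^2-V_i^2|\le4\beta h$.
- **The point $1-V_i^2$ is within $(4K\tau+4\beta)h$ of a multiple of $h$.** By both parts of Lemma 1, the probability is at most $8K\tau+8\beta+4\tau$.

When none of them occurs, $y_i$, $1-V_i^2$ and $1-W_i^2$ lie in the same cell. Then $\Phi(X)_i=R(1-W_i^2)$. As $K\ge2$, the two distances add up to at most

$$2\theta+n(9K\tau+4\tau+10\beta)\le18nK\tau+10n\beta .$$

**Step 5: finite arithmetic.** The probabilities of the blocks are given by the arcsine function, so the $Z_i$ can be sampled to exponential accuracy in polynomial time. The $r_{ij}$ and $M_{ij}$ are then computed exactly.

The remaining discontinuous operations are the truncation of $\hat c_{ij}$, the fractional part in Eq. (11), and $R$. For both kinds of input, $a_{i0}$ makes $\varphi_i$ uniform and gives $W_i$ the density $\tilde\psi$. Thus the arguments of these operations have densities bounded by $2^{O(\ell)}$. The other operations amplify errors by at most $2^{O(\ell)}$. Working with a sufficiently large constant multiple of $\ell$ digits therefore changes each of the two output laws by at most $nK\tau$. ∎

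*Proof of Theorem 1.* For $0\le t\le T$, let $H_t$ be the following experiment. The first $t$ outputs are uniform, $X(t)$ is drawn afresh from $\mu^n$, and the generator runs from there until time $T$. Then $H_T$ is the second law in Eq. (6), and $H_0$ is within $n\tau$ of the first.

Given a triple, choose $t$ uniformly in $\{0,\dots,T-1\}$. Produce $t$ uniform outputs, use the bits of the triple as $O(t)$ and its state as $X(t+1)$, and continue with its parameters $C$. A real triple gives $H_t$ and an ideal triple gives $H_{t+1}$.

The differences telescope, so the test separates the two triples with advantage at least $(\delta-n\tau)/T$. Composing it with the simulator gives

$$\delta'\ge(\delta-n\tau)/T-20nK\tau-10n\beta ,$$

which implies Eq. (7). ∎

From now on, $m$ is the security parameter. We suppose that **the LWE assumption holds, $n$ and $\ell$ are polynomially bounded in $m$, and $\ell/\log m\to\infty$**. Probabilities are taken over the key and $C$.

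**Corollary 1.** *For every polynomial $T$, all efficient tests have negligible advantage in Eq. (6).*

*Proof.* Suppose that $\delta\ge1/p(m)$ for some polynomial $p$ and infinitely many $m$. The generator does not depend on $q$, so we may use (H) with $\beta\le1/(20nTp)$. Then $10nT\beta\le1/(2p)$, while the other terms of Eq. (7) are negligible. This is a contradiction. ∎

In particular the generator passes the next-bit test, since a predictor would give a distinguishing test. Because Eq. (6) includes $X(T)$, past outputs remain pseudo-random even if the present state is disclosed.

c) Cycles and Lyapunov exponents

Corollary 1 also controls the digital dynamics. For polynomial $t$, every efficiently testable property of $(C,X(t))$ has the same probability as for $(C,X^*)$, up to a negligible error.

**Corollary 2.** *Let $T$ be polynomial. Except with negligible probability, the states $X(0),\dots,X(T)$ are distinct, and for every $i>m$*

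$$\frac1T\sum_{t=0}^{T-1}\ln\Big|\frac{\partial y_i}{\partial x_i}(t)\Big|=\ln2+O\Big(\frac{\ell}{T}+K\tau^6\Big). \tag{13}$$

*Proof.* If $X(t)=X(t')$ with $t<t'\le T$, then $O(t+r)=O(t'+r)$ for $0\le r<m$. Such a repetition can be detected efficiently. For uniform outputs it has probability at most $(T+1)^22^{-m}$, so it is negligible for the generator too.

Next, $\mu$ gives mass at most $2\tau$ to the complement of $[\tau^2,1-\tau^2]$. Hence all the $x_i(t)$ lie in this interval, except with negligible probability. With $S(x)=\sqrt{x(1-x)}$ one has $|f'(x)|=2S(f(x))/S(x)$. Since $|x_i(t+1)-f(x_i(t))|\le2K\varepsilon$,

$$\ln\Big|\frac{\partial y_i}{\partial x_i}(t)\Big|=\ln2+\ln S(x_i(t+1))-\ln S(x_i(t))+O(K\varepsilon/\tau^2).$$

The sum telescopes, and its two boundary terms are $O(\ell)$. ∎

d) Performance

One iteration takes $n(m+2)$ multiplications of $O(L)$-digit numbers. For $n\ge2m$ this is $O(m)$ multiplications per output bit.

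The asymptotic cost can be lowered by running $n$ independent keys with the same $C$. Since $C$ is public, their outputs are jointly secure, by replacing them with uniform strings one at a time. All the coupling sums then form one product of an $n\times m$ matrix by an $m\times n$ matrix. For $m\le n^{0.3}$ this takes $n^{2+o(1)}$ arithmetic operations (Le Gall, 2012). With $n=m^4$, the cost is $m^{o(1)}$ operations per bit.

### 3.3 Second result: Why some maps must remain silent

The $n$ real uncoupled maps have an entropy of $n$ bits per iteration. By Corollary 1, a fraction $1-m/n$ of this rate is secure, and $n$ may be any power of $m$. Let us show that the remaining side bits cannot be released.

**Theorem 2.** *If the side bits of all $n$ maps are published during $T=5L$ iterations, an efficient test that knows $C$ distinguishes them from uniform bits with advantage $1-o(1)$.*

*Proof.* Put $\Lambda=mnT$ and $\nu=\Lambda^{-2}$. We claim that, with probability $1-o(1)$, the following holds for all $t\le T$: every $x_j(t)$ lies in $[\nu,1-\nu]$, and $y_n(t)$ is farther than $\tau h$ from the multiples of $h$.

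By Corollary 1 it is enough to bound the failure probabilities for a fresh state. The first condition fails with probability $O(n/\Lambda)$. When it holds, varying $c_{n0}$ moves $y_n$ in equal steps of at most $\tau h$ across a range of length at least $\nu\varepsilon$, which is much larger than $h$. So the second fails with probability $O(\tau)$. Summing over $t$ proves the claim, and we assume both conditions.

We use the classical reconstruction of an orbit from its symbols. The inverse branches of $f$ are $g_0(y)=(1-\sqrt{1-y})/2$ and $g_1=1-g_0$. Both halve the distance

$$D(x,x')=\tfrac2\pi\big|\arcsin\sqrt x-\arcsin\sqrt{x'}\big| .$$

Also $|x-x'|\le\frac\pi2D(x,x')$ everywhere, and $D(x,x')=O(\Lambda|x-x'|)$ on $[\nu/2,1-\nu/2]$.

**First pass.** For each $j$ put $\hat x_j(T)=1/2$ and $\hat x_j(t)=g_{b_j(t)}(\hat x_j(t+1))$. The error $D_t$ of this estimate satisfies

$$D_t\le\tfrac12D_{t+1}+O(\Lambda K\varepsilon).$$

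So $D_t=O(\Lambda K\varepsilon)$ for $t\le4L$. Substituting the estimates of the first $m$ maps in Eq. (4) gives $\hat\eta_n(t)$ with error $O(\Lambda K^2\varepsilon^2)=O(\Lambda K^2\tau^4h)$. For large $m$ this is less than $\tau h$.

**Second pass.** Start from $\tilde x(4L)=\hat x_n(4L)$ and put

$$\tilde x(t)=g_{b_n(t)}\Big(\frac{\tilde x(t+1)}{1-\hat\eta_n(t)}\Big).$$

The test rejects if an argument leaves $[0,1]$. We have $x_n(t+1)/(1-\hat\eta_n(t))=f(x_n(t))+O(h)$. On $[\nu/2,1-\nu/2]$, the division expands $D$ by at most $1+O(K\varepsilon/\nu)\le3/2$. By induction the estimates stay in this interval, and their errors satisfy

$$D_t\le\tfrac34D_{t+1}+O(\Lambda h).$$

Since $(3/4)^{4L}<h$, the point $x_n(0)$ is one of $O(\Lambda)$ grid points around $\tilde x(0)$.

**Decision.** The test iterates each candidate with $x\mapsto R((1-\hat\eta_n(t))f(x))$. It accepts if some candidate reproduces $b_n(0),\dots,b_n(4L-1)$. The true initial point does so, because the error in $\hat\eta_n(t)$ is too small to change any rounding.

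For uniform bits, the $\hat\eta_n(t)$ are independent of the bits attributed to map $n$. The $2^L$ grid points produce at most $2^L$ of the $2^{4L}$ possible words. The test then accepts with probability at most $2^{-3L}$. ∎

## 4. Conclusion and perspectives

For weakly coupled logistic maps, a measurement of predictability can be replaced by a reduction that covers all efficient tests. The symmetry of the silent maps erases $m$ bits at each iteration. The coupling and the round-off use these bits to renew the last digits of all $n$ maps.

The result has three limits. First, the conclusions drawn from Theorem 1 depend on LWE. Some assumption is to be expected, since any secure generator implies $\mathrm P\ne\mathrm{NP}$.

Second, the proof needs many maps and weak coupling. It does not certify the strongly coupled two-dimensional generator of (Pellicer-Lostao & López-Ruiz, 2012).

Third, no gain in practical speed is claimed, and no experiments were performed. The constants call for long words. For example, with $K=2^{11}$, $n=2^{12}$ and $T=2^{40}$, the term $21TnK\tau$ of Eq. (7) falls below $2^{-64}$ at $L=1584$. The LWE terms must then be assessed separately.

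Reducing this precision and extending the proof to strong coupling remain open problems.
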